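# Rigorous Derivation of Discrete Fracture Network Models for Darcy Flow with Arbitrary Conductivities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Darcy flow in a porous medium of any dimension that contains a finite network of fractures with apertures of order $\varepsilon$. The fractures may cross, branch, end, and consist of several layers. Each fracture segment and each intersection has its own hydraulic conductivity, which may depend on $\varepsilon$ in an arbitrary way. We prove that, along subsequences, the solutions converge as $\varepsilon\to0$ to the solution of a mixed-dimensional model in which every coupling is a finite resistor network. The conductances are determined by cross-sectional problems, which we analyze at fractures and at their intersections. In particular, two conductive fractures can have different pressures at an intersection only if barriers separate them on both sides. An example shows that the convergence can be logarithmically slow.

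**Keywords.** Fractured porous media, fracture networks, junction conditions, vanishing aperture, Γ-convergence.

## 1. Introduction

Fractures in geological formations seldom occur in isolation. They form networks, and the flow of groundwater, injected carbon dioxide, or geothermal fluid is often decided at the places where they meet. An open fracture may be cut by a clay-filled fault, and an intersection may be more or less permeable than all of the fractures that form it. Since apertures cannot be resolved on the scale of a reservoir, simulations replace fractures by surfaces and intersections by lines and points. One then has to decide which conditions hold there.

Several answers are in use; see [2] for a survey. The classical interface models for a single fracture [1, 14] come from averaging across the aperture. Their simplest extension to networks prescribes a common pressure and a flux balance at each junction, as for instance in [21]. Junction conditions that allow for pressure jumps were proposed in [10, 20]. The hierarchical model of Boon, Nordbotten, and Yotov [3] assigns a pressure to each intersection and couples objects whose dimensions differ by one. These conditions rest on formal arguments.

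Rigorous derivations mostly concern isolated fractures. They go back to [18, 19] and have been extended to unsaturated flow [13] and poroelasticity [11]. Hörl and Rohde [12] showed that a single fracture with conductivity $\varepsilon^\alpha$ leads to one of five limit models, depending on $\alpha\in\mathbb R$. For a thin inclusion around one curve in the plane, approximations that are uniform in the conductivity are given in [5, 8].

The closest result for networks known to us is due to Mel'nyk and Rohde [15]. They construct an asymptotic expansion for advection-dominated transport in a planar fracture with three branches, for one scaling. They also note that branched fractures in a bulk medium had no earlier rigorous treatment. Thin graphs and open books without a surrounding medium are studied in [6, 9].

In this paper, we derive the limit model for every finite polyhedral network, in every dimension, with no scaling law for the conductivities. The main results are as follows.

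- Every limit is a mixed-dimensional Darcy model. On each fracture, intersection line, and intersection point, finitely many pressures are coupled by a resistor network with conductances in $[0,\infty]$. No other interaction survives (Proposition 3.6 and Theorems 4.1 and 4.2).
- Conductive fractures that are not separated by barriers share their pressure at an intersection, even if the intersection itself is sealed. If barriers separate them, the intersection acts as an open junction, a resistor, or a plug, according to whether its conductivity tends to $\infty$, a positive number, or $0$ (Theorem 5.3).
- For power-law conductivities and fractures in general position, the model is fully explicit in two dimensions and for a wide range of exponents in three (Corollary 5.5). The error can be as large as $1/|\log\varepsilon|$ (Proposition 5.6).

Some restriction on the geometry is necessary for such a result, since general high-contrast media in three dimensions produce non-local limits [4]. The difficulty in a network is that materials of unbounded contrast touch along edges and corners, and that junctions of different dimensions are nested.

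We use Γ-convergence with the usual cut-off arguments [7] and, as in Mosco's work [16], the stability of the energy under contractions. The key step is to flatten almost optimal cross-sectional profiles near their limit values (Lemma 3.5). The flattened profiles can be glued regardless of the contrast, which allows an induction over the dimension of the junctions.

We allow continuous anisotropic tensors and $C^1$-images of polyhedral networks. Closing apertures, merely measurable tensors, and sources inside the fractures, which [12] covers for one fracture, are not treated. At intersection points in three dimensions, the junction law is characterized in general but evaluated only in special cases.

Section 2 sets up the full-dimensional model. Section 3 contains the a-priori estimates and the construction of the junction laws. The limit model is derived in Section 4 and made explicit in Section 5. Elementary geometric facts are proved in Appendix A.

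## 2. Full-Dimensional Model and Geometry

### 2.1 Geometry of the Network

Let $n\ge2$ and let $J$ be a finite set. For $j\in J$, fix a non-constant affine function $\ell_j(x)=\mathbf n_j\cdot x-b_j$ and a number $a_j$. A subset $J_0$, on which $a_j=0$, describes the domain
$$\Omega=\{x:\ \ell_j(x)>0\text{ for all }j\in J_0\}.$$
This is assumed to be a bounded convex polytope with facets $\overline\Omega\cap\{\ell_j=0\}$, $j\in J_0$. The Dirichlet boundary $\Gamma_D$ is the union of the facets with $j$ in a possibly empty set $J_D\subset J_0$.

The hyperplanes $\{\ell_j=\varepsilon a_j\}$ cut $\Omega$ into convex *chambers*
$$P^\varepsilon=\{x:\ s_j(\ell_j(x)-\varepsilon a_j)>0\text{ for all }j\in J\},\qquad s_j\in\{\pm1\}.$$
For small $\varepsilon$, the sign vectors that give non-empty chambers do not depend on $\varepsilon$. We label them by $P$.

The hyperplanes $\{\ell_j=0\}$ divide $\overline\Omega$ into relatively open *faces*, on each of which every $\ell_j$ is positive, zero, or negative. We write $\nu\le\sigma$ if $\nu\subset\overline\sigma$. As $\varepsilon\to0$, the chamber $P^\varepsilon$ collapses onto the face $\sigma(P)$ with closure $\{s_j\ell_j\ge0\text{ for all }j\}$. We put $k_P=\dim\sigma(P)$. The union of the *bulk chambers*, those with $k_P=n$, is denoted by $\Omega_b^\varepsilon$.

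A fracture is a union of chambers between two parallel hyperplanes. Further parallel hyperplanes produce layers. A fracture that ends is obtained by adding transversal hyperplanes and filling the chambers beyond the tip with bulk material. Thus every finite union of polygonal slabs with apertures proportional to $\varepsilon$ fits this setting.

### 2.2 Full-Dimensional Model

The hydraulic conductivity is
$$\mathbf K^\varepsilon=\kappa_P^\varepsilon\,\mathbf A_P\quad\text{in }P^\varepsilon .$$
Each $\mathbf A_P$ is continuous on $\overline\Omega$, symmetric, and positive definite. We set $\kappa_P^\varepsilon=1$ for bulk chambers. All other $\kappa_P^\varepsilon\in(0,\infty)$ are arbitrary.

Let $q\in L^2(\Omega)$ be a source, let $0\le c\in L^\infty(\Omega)$ be a storage coefficient, and let $\Phi=\{u\in H^1(\Omega):u=0\text{ on }\Gamma_D\}$. The Darcy problem reads as follows.

Find $p^\varepsilon\in\Phi$ such that, for all $\varphi\in\Phi$,
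$$\int_\Omega\mathbf K^\varepsilon\nabla p^\varepsilon\cdot\nabla\varphi+\int_{\Omega_b^\varepsilon}c\,p^\varepsilon\varphi=\int_{\Omega_b^\varepsilon}q\varphi. \tag{2.1}$$

We write $E^\varepsilon(u;U)=\int_{U\cap\Omega}\mathbf K^\varepsilon\nabla u\cdot\nabla u$ and $E^\varepsilon(u)=E^\varepsilon(u;\Omega)$. The form of (2.1) is preserved by $C^1$-diffeomorphisms of $\overline\Omega$. Hence the results also apply to the curved networks with varying apertures that arise as images of polyhedral ones.

### 2.3 Scaling of the Conductivities

The transmissivity of a chamber is $T_P^\varepsilon=\kappa_P^\varepsilon\varepsilon^{n-k_P}$. We consider sequences $\varepsilon\to0$ along which $T_P^\varepsilon\to t_P\in[0,\infty]$ for all $P$. A chamber is called

- *passive* if $t_P=0$,
- *conductive* if $0<t_P<\infty$,
- *equipotential* if $t_P=\infty$.

Chambers of the last two kinds are *active*. Bulk chambers are conductive. We assume throughout:

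**(H)** If two conductive chambers collapse onto the same face of positive dimension, their tensors $\mathbf A_P(x)$ are proportional for every $x$.

This holds automatically for isotropic media, and whenever each face carries at most one conductive chamber.

Let $\Phi^*$ be the space of families $p=(p_P)_{P\text{ active}}$ with $p_P\in H^1(\sigma(P))$ and with $p_P$ constant if $P$ is equipotential. We extend $p_P$ by its mean value to the affine hull of $\sigma(P)$, and then constantly in the normal directions. Mean values over a set $G$ are written $\langle\cdot\rangle_G$.

We say that $u^\varepsilon\to p_P$ *on $P$* if $\langle|u^\varepsilon-p_P|^2\rangle_{P^\varepsilon}\to0$, and that $u^\varepsilon\to p$ if this holds for all active $P$. Further, let
$$\Delta^\varepsilon(u,p;X)=\sum_{P\text{ active}}\kappa_P^\varepsilon\int_{P^\varepsilon\cap X}|u-p_P|^2 .$$
The convergence is *strict* if the $u^\varepsilon$ are uniformly bounded and $\Delta^\varepsilon(u^\varepsilon,p;\Omega)\to0$. Since $\kappa_P^\varepsilon|P^\varepsilon|\simeq T_P^\varepsilon$, two sequences $u^\varepsilon,\tilde u^\varepsilon$ with the same strict limit satisfy
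$$\sum_{\text{all }P}\kappa_P^\varepsilon\int_{P^\varepsilon}|u^\varepsilon-\tilde u^\varepsilon|^2\to0. \tag{2.2}$$

Constants $C$ and $c_0>0$ may depend on the geometry, the tensors, and the $t_P$. They do not depend on $\varepsilon$ or on the radius $\delta$ introduced next.

### 2.4 Local Parameterization

Let $\nu$ be a face of dimension $k$ and codimension $d=n-k$, with tangent space $L_\nu$ and normal space $N_\nu$. Put $J_\nu=\{j:\ell_j=0\text{ on }\nu\}$. A chamber is *at $\nu$* if $\sigma(P)\ge\nu$. For such a chamber we set $m=k_P-k$ and define the cross-sections
$$P_\nu=\{\xi\in N_\nu:\ s_j(\mathbf n_j\cdot\xi-a_j)>0\text{ for }j\in J_\nu\},\qquad P_\nu^{\varepsilon,\delta}=\varepsilon P_\nu\cap B_\delta .$$
Up to a null set, the $\varepsilon P_\nu$ tile the cone $\Omega_\nu=\{\xi\in N_\nu:\mathbf n_j\cdot\xi>0\text{ for }j\in J_0\cap J_\nu\}$.

The set $D_P:=P_{\sigma(P)}$ is bounded. For bulk chambers we put $|D_P|=1$. We fix $R_0$ so large that all bounded cross-sections lie in $B_{R_0}$ and
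$$\kappa_P^\varepsilon|P_\nu^{\varepsilon,\delta}|\simeq T_P^\varepsilon\,\delta^m\qquad\text{for }R_0\varepsilon\le\delta\le1. \tag{2.3}$$

For a relatively open $\nu'\Subset\nu$ and a linear map $\mathbf B:N_\nu\to L_\nu$, consider the tube
$$Z(\nu',\delta)=\{y+\mathbf B\xi+\xi:\ y\in\nu',\ \xi\in N_\nu,\ |\xi|<\delta\}.$$
The coordinates $(y,\xi)$ have Jacobian one. For small $\delta$ and $\varepsilon$, only chambers at $\nu$ meet the tube, and they do so in the products $\nu'\times P_\nu^{\varepsilon,\delta}$.

The tangential conductivity of $P$ is the Schur complement
$$\mathbf A_P^\parallel g\cdot g=\min_{N\in N_{\sigma(P)}}\mathbf A_P(g+N)\cdot(g+N),\qquad g\in L_{\sigma(P)} .$$
Suppose that the tensors are constant. We then choose $\mathbf B=\mathbf A_P^{LN}(\mathbf A_P^{NN})^{-1}$, in block notation for $L_\nu\oplus N_\nu$, where $P$ is conductive with $\sigma(P)=\nu$. By (H), the choice of $P$ does not matter. If there is no such $P$, we take $\mathbf B=0$. The chain rule gives
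$$\mathbf A_P\nabla u\cdot\nabla u=\mathbf A_P^\parallel\nabla_yu\cdot\nabla_yu+\mathbf A_P\nabla_\xi u\cdot\nabla_\xi u\quad\text{for conductive $P$ with }m=0, \tag{2.4}$$
and, for all $P$ at $\nu$ and all $\eta>0$,
$$\big|\mathbf A_P\nabla u\cdot\nabla u-\mathbf A_P\nabla_\xi u\cdot\nabla_\xi u\big|\le\eta\,\mathbf A_P\nabla_\xi u\cdot\nabla_\xi u+C_\eta|\nabla_yu|^2. \tag{2.5}$$

## 3. A-Priori Estimates and Junction Forms

### 3.1 Poincaré-Type Inequalities

**Lemma 3.1.** There are $r>2$ and $C$, depending only on $n$, such that
$$\big\langle|u-\langle u\rangle_G|^r\big\rangle_G^{2/r}\le C\,(\operatorname{diam}G)^2\,\langle|\nabla u|^2\rangle_G$$
for every bounded open convex set $G$ of dimension at most $n$ and all $u\in H^1(G)$.

*Proof.* By John's lemma, $G$ is the image of a convex set $G'$ with $B_1\subset G'\subset B_n$ under an affine map whose linear part has norm at most $\operatorname{diam}G$. The Sobolev–Poincaré inequality holds uniformly on such $G'$, and mean values are affine invariant. ∎

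In particular,
$$\big\langle|u-\langle u\rangle_{P^\varepsilon}|^r\big\rangle_{P^\varepsilon}^{2/r}\le C\,E^\varepsilon(u)/T_P^\varepsilon. \tag{3.1}$$

**Lemma 3.2.** Let $P$ be active, and let $E^\varepsilon(u^\varepsilon)$ and $\langle u^\varepsilon\rangle_{P^\varepsilon}$ be bounded. Then a subsequence converges on $P$ to some $p_P\in H^1(\sigma(P))$, and $\|\nabla p_P\|_{L^2}^2\le C\,t_P^{-1}\sup_\varepsilon E^\varepsilon(u^\varepsilon)$.

*Proof.* Let $\sigma'\Subset\sigma(P)$. For small $\varepsilon$, the function $\hat u(y,\zeta)=u^\varepsilon(y+\varepsilon\zeta)$ is defined on $\sigma'\times D_P$, and
$$\|\nabla_y\hat u\|_{L^2}^2+\varepsilon^{-2}\|\nabla_\zeta\hat u\|_{L^2}^2\le CE^\varepsilon(u^\varepsilon)/T_P^\varepsilon .$$
Rellich's theorem and an exhaustion of $\sigma(P)$ give a limit that does not depend on $\zeta$. The remaining part of $P^\varepsilon$ has small relative volume, so by (3.1) it contributes little to the mean square. ∎

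Let $S\subset\mathbb R$ be finite with $0\in S$, and let $\gamma>0$ be small. The *flattening* $\phi_{S,\gamma}$ is the continuous function that equals $s$ on $[s-2\gamma,s+2\gamma]$ for each $s\in S$, is affine between these intervals, and is constant beyond them. Its Lipschitz constant is at most $1+O(\gamma)$. If $s\in S$ and $|\mu-s|\le\gamma$, then
$$|\phi_{S,\gamma}(t)-s|^2\le C_{S,\gamma}\,|t-\mu|^r\qquad\text{for all }t\in\mathbb R, \tag{3.2}$$
because the left-hand side is bounded and vanishes for $|t-\mu|\le\gamma$.

**Lemma 3.3.** Let $u^\varepsilon\to p$ with bounded energy, and let $S$ contain the constants $p_P$ of all equipotential chambers. Then $\phi_{S,\gamma}(u^\varepsilon)\to\phi_{S,\gamma}(p)$ strictly.

*Proof.* Only equipotential chambers need an argument. There, (3.2) with $\mu=\langle u^\varepsilon\rangle_{P^\varepsilon}$ and (3.1) give
$$T_P^\varepsilon\big\langle|\phi_{S,\gamma}(u^\varepsilon)-p_P|^2\big\rangle_{P^\varepsilon}\le C\,(T_P^\varepsilon)^{1-r/2}\to0 .\qquad∎$$

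### 3.2 Junction Forms

Fix a face $\nu$ with $d\ge1$. A *terminal* of $\nu$ is an active chamber at $\nu$ that has $m\le1$ or is equipotential. These are the chambers whose limit pressure has a value on $\nu$. Let $\mathcal T_\nu$ be the set of terminals.

A function $v\in H^1(\Omega_\nu\cap B_\delta)$ is *admissible* if it vanishes on $\{\mathbf n_j\cdot\xi=0\}$ for all $j\in J_D\cap J_\nu$. For fixed $x\in\overline\Omega$, define
$$e^{\varepsilon,\delta}(v)=\sum_{P\text{ at }\nu}\kappa_P^\varepsilon\int_{P_\nu^{\varepsilon,\delta}}\mathbf A_P(x)\nabla v\cdot\nabla v\,d\xi,\qquad M^{\varepsilon,\delta}v=\big(\langle v\rangle_{P_\nu^{\varepsilon,\delta}}\big)_{P\in\mathcal T_\nu}.$$
For $\lambda\in\mathbb N$ and $z\in\mathbb R^{\mathcal T_\nu}$, put
$$Q_\lambda^{\varepsilon,\delta}(z)=\inf_{v\text{ admissible}}\big\{e^{\varepsilon,\delta}(v)+\lambda|M^{\varepsilon,\delta}v-z|^2\big\}.$$
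This is a quadratic form with values in $[0,\lambda|z|^2]$.

A sequence $\varepsilon\to0$ is *regular* if the limits $t_P$ exist and the limits $Q_\lambda^\delta=\lim_{\varepsilon\to0}Q_\lambda^{\varepsilon,\delta}$ exist for all $\nu$, $x$, $\lambda$, and all $\delta=2^{-i}$. In $Q_\lambda^\delta$, the radius is always dyadic. The *junction form* of $\nu$ is
$$Q_\nu(x;z)=\sup_{\lambda}\ \lim_{\delta\to0}Q_\lambda^\delta(z). \tag{3.3}$$

**Lemma 3.4.** Every sequence $\varepsilon\to0$ has a regular subsequence. Along a regular sequence, the limit in (3.3) exists. The form $Q_\nu(x;\cdot)$ is finite and quadratic on a subspace $V_\nu$ that does not depend on $x$, and it is $+\infty$ elsewhere. Moreover,
$$Q_\nu(x;\cdot)\le\big(1+\omega(|x-x'|)\big)\,Q_\nu(x';\cdot)$$
for a modulus of continuity $\omega$.

*Proof.* The last inequality holds for $e^{\varepsilon,\delta}$, hence for $Q_\lambda^{\varepsilon,\delta}$ and all its limits. Regular subsequences therefore exist by the Arzelà–Ascoli theorem and a diagonal argument.

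Write $M_P$ for the components of $M$. Lemma 3.1 and (2.3) give
$$\big\langle|v-M_P^{\varepsilon,\delta}v|^r\big\rangle_{P_\nu^{\varepsilon,\delta}}^{2/r}\le\frac{C\,e^{\varepsilon,\delta}(v)}{T_P^\varepsilon}\cdot\begin{cases}\varepsilon^2,&m=0,\\ \delta^{2-m},&m\ge1.\end{cases} \tag{3.4}$$
For a terminal with $m\le1$, it follows that
$$|M_P^{\varepsilon,\delta}v-M_P^{\varepsilon,\delta'}v|\le C\delta^{1/2}e^{\varepsilon,\delta}(v)^{1/2}\qquad\text{for }R_0\varepsilon\le\delta'\le\delta. \tag{3.5}$$
Indeed, the left-hand side vanishes if $m=0$. If $m=1$, one sums (3.4) over radii that halve successively. For an equipotential terminal and fixed $\delta'<\delta$, the left-hand side is $o(1)\,e^{\varepsilon,\delta}(v)^{1/2}$ by (3.4).

Restricting competitors from $B_\delta$ to $B_{\delta'}$ now yields $Q_\lambda^{\delta'}\le(1+C\sqrt{\lambda\delta})^2Q_\lambda^\delta$. Hence $\limsup_{\delta'\to0}Q_\lambda^{\delta'}\le\liminf_{\delta\to0}Q_\lambda^\delta$, and the limit exists. Finally, an increasing limit of quadratic forms is quadratic on the subspace where it is finite. ∎

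From now on, the sequence is regular, and we omit $x$ when it is fixed.

### 3.3 Results

The following lemma provides almost optimal profiles that take their terminal values in a norm weighted by the conductivity.

**Lemma 3.5.** For every $\eta>0$, there are $\delta_0>0$ and linear maps $V_\nu\ni z\mapsto v_z^\varepsilon$ into the admissible functions on $B_{\delta_0}$ such that

1. $\|v_z^\varepsilon\|_\infty\le C|z|$, with $C$ independent of $\eta$;
2. $\kappa_P^\varepsilon\int_{P_\nu^{\varepsilon,\delta_0}}|v_z^\varepsilon-z_P|^2\to0$ for every terminal $P$;
3. $e^{\varepsilon,\delta_0}(v_z^\varepsilon)\le Q_\nu(z)+\eta|z|^2$ for all $z\in V_\nu$ and all small $\varepsilon$.

*Proof.* First fix $z\in V_\nu$ and $\theta\in(0,1)$. Let $S$ consist of $0$ and the entries of $z$. Choose $\gamma$ so that $\phi=\phi_{S,\gamma}$ has Lipschitz constant at most $1+\theta$. Then choose $\lambda\ge(Q_\nu(z)+1)/\gamma^2$. For every sufficiently small dyadic $\delta_0$ and all small $\varepsilon$, there is an admissible $w^\varepsilon$ with
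$$e^{\varepsilon,\delta_0}(w^\varepsilon)\le Q_\nu(z)+\theta,\qquad|M^{\varepsilon,\delta_0}w^\varepsilon-z|\le\gamma .$$
The function $v^\varepsilon=\phi(w^\varepsilon)$ is admissible, is bounded by $|z|$, and has energy at most $(1+\theta)^2(Q_\nu(z)+\theta)$.

We check property 2. If $P$ is equipotential or $m=0$, then (3.2) and (3.4) bound the integral by $C_{S,\gamma,\delta_0}(T_P^\varepsilon)^{1-r/2}$, with an extra factor $\varepsilon^r$ if $m=0$. This tends to zero.

If $P$ is conductive with $m=1$, then $P_\nu^{\varepsilon,\delta_0}$ collapses onto a segment. As in Lemma 3.2, every subsequence of $w^\varepsilon$ has a further subsequence that converges in mean square to some $w\in H^1(0,\delta_0)$. Here $\|w'\|_{L^2}^2\le C(Q_\nu(z)+1)$, and the mean of $w$ is within $\gamma$ of $z_P$. If $\delta_0$ is small enough, then $|w-z_P|\le2\gamma$ everywhere. Hence $\phi(w)\equiv z_P$, and property 2 follows.

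Now apply this construction, with a common $\delta_0$, to an orthonormal basis of $V_\nu$, and extend linearly. Properties 1 and 2 persist. Property 2 gives $M^{\varepsilon,\delta}v_z^\varepsilon\to z$ for every $\delta\le\delta_0$. Thus $\liminf_\varepsilon e^{\varepsilon,\delta_0}(v_z^\varepsilon)\ge Q_\lambda^\delta(z)$ for all $\lambda$ and all dyadic $\delta\le\delta_0$.

Consequently, every limit point $G$ of the quadratic forms $z\mapsto e^{\varepsilon,\delta_0}(v_z^\varepsilon)$ satisfies $G\ge Q_\nu$ on $V_\nu$. The non-negative form $G-Q_\nu$ has trace $O(\theta)$, hence norm $O(\theta)$. Choosing $\theta$ small gives property 3. ∎

**Proposition 3.6.** If $\phi$ is $1$-Lipschitz with $\phi(0)=0$, then $Q_\nu(\phi(z))\le Q_\nu(z)$, where $\phi$ acts entrywise. Consequently,
$$Q_\nu(z)=\sum_{\{P,P'\}\subset\mathcal T_\nu\cup\{0\}}g^\nu_{PP'}\,(z_P-z_{P'})^2,\qquad z_0:=0, \tag{3.6}$$
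with conductances $g^\nu_{PP'}\in[0,\infty]$ and the convention $\infty\cdot0=0$. If $\nu\not\subset\Gamma_D$, then $g^\nu_{P0}=0$.

*Proof.* Let $z\in V_\nu$. By Lemma 3.5, $M^{\varepsilon,\delta}\phi(v_z^\varepsilon)\to\phi(z)$ for $\delta\le\delta_0$. Hence $Q_\lambda^\delta(\phi(z))\le Q_\nu(z)+\eta|z|^2$, which proves the inequality.

Call two indices in $\mathcal T_\nu\cup\{0\}$ equivalent if the corresponding entries agree for all $z\in V_\nu$. A generic $z\in V_\nu$ separates the classes. Applying Lipschitz functions to it shows that $V_\nu$ contains every vector that is constant on the classes and zero on the class of $0$.

On this space, $Q_\nu$ is a Dirichlet form on a finite set. Such a form has the representation (3.6), since $Q_\nu(|z|)\le Q_\nu(z)$ makes its off-diagonal entries non-positive and $Q_\nu(\min\{z,1\})\le Q_\nu(z)$ makes its row sums non-negative. Within each class, put $g^\nu_{PP'}=\infty$. If $\nu\not\subset\Gamma_D$, constants are admissible, so $Q_\nu$ vanishes on constant vectors. ∎

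## 4. Limit Model

For $p\in\Phi^*$, let $z_\nu=(p_P|_\nu)_{P\in\mathcal T_\nu}$. Its entries are $H^1$-functions, traces on a facet, or constants, so $z_\nu\in H^{1/2}_{\rm loc}(\nu)$. We put $Q_\nu=0$ for faces of dimension $n$. Let $p_b\in L^2(\Omega)$ be the function that equals $p_P$ on $\sigma(P)$ for each bulk chamber.

### 4.1 Strong and Weak Formulation

The flux from a terminal $P$ into the junction $\nu$ is $f_{\nu,P}=\sum_{P'}g^\nu_{PP'}(z_{\nu,P}-z_{\nu,P'})$. With $\mathbf T_P=t_P|D_P|\mathbf A_P^\parallel$, the limit problem formally reads
$$\begin{aligned}
-\nabla\cdot(\mathbf A_P\nabla p_P)+c\,p_P&=q&&\text{in }\sigma(P),&&P\text{ bulk},\\
-\nabla\cdot(\mathbf T_P\nabla p_P)+f_{\sigma(P),P}&=0&&\text{in }\sigma(P),&&P\text{ conductive},\ k_P<n,\\
-\mathbf T_P\nabla p_P\cdot\mathbf n&=f_{\nu,P}&&\text{on each facet $\nu$ of }\sigma(P),&&P\text{ conductive},\\
\sum_{\nu\le\sigma(P)}\int_\nu f_{\nu,P}&=0,&&&&P\text{ equipotential}.
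\end{aligned}$$
Here $\mathbf n$ is the outer conormal. An infinite conductance means that the two pressures agree and that the flux between them is a Lagrange multiplier.

For the weak formulation, define the measure
$$F(p;U)=\sum_\nu\int_{\nu\cap U}\Big[\sum_{\substack{P\text{ conductive}\\ \sigma(P)=\nu}}\mathbf T_P\nabla p_P\cdot\nabla p_P+Q_\nu(y;z_\nu(y))\Big]\,d\mathcal H^{\dim\nu}(y).$$
Put $F(p)=F(p;\overline\Omega)$ and $\Phi^0=\{p\in\Phi^*:F(p)<\infty\}$, and let $\mathcal F$ be the bilinear form of $F$.

Find $p\in\Phi^0$ such that, for all $\varphi\in\Phi^0$,
$$\mathcal F(p,\varphi)+\int_\Omega c\,p_b\varphi_b=\int_\Omega q\,\varphi_b. \tag{4.1}$$

### 4.2 Convergence of the Energies

**Theorem 4.1.** Along every regular sequence, the following holds.

(i) Let $u^\varepsilon\in\Phi$ have bounded energy and let $u^\varepsilon\to p$. Then $p\in\Phi^0$ and, for all continuous $\chi\ge0$,
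$$\liminf_{\varepsilon\to0}\int\chi\,dE^\varepsilon(u^\varepsilon;\cdot)\ge\int\chi\,dF(p;\cdot).$$

(ii) For every bounded $p\in\Phi^0$, there are $u^\varepsilon\in\Phi$ with $u^\varepsilon\to p$ strictly and $E^\varepsilon(u^\varepsilon)\to F(p)$.

*Proof.* In Steps 1 and 2, the tensors $\mathbf A_P$ are constant. We write $\varrho_h$ for a standard mollifier of radius $h$ in the variable $y$. Mollification is omitted if $\nu$ is a point.

**Step 1: Lower bound.** By Lemma 3.2, $p\in\Phi^*$. By the layer-cake formula and Fatou's lemma, it suffices to prove $\liminf E^\varepsilon(u^\varepsilon;U)\ge F(p;U)$ for open $U\subset\mathbb R^n$.

We may assume that the convergence is strict. To see this, apply Lemma 3.3 with $S$ consisting of $0$, $\pm M$, and the equipotential constants. Flattening increases the energy at most by a factor $1+O(\gamma)$. As $\gamma\to0$ and then $M\to\infty$, the functions $\phi_{S,\gamma}(p)$ tend to $p$ weakly in $H^1$, and their traces converge almost everywhere. The functional $F(\cdot;U)$ is lower semicontinuous under this convergence.

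For each face, choose $\nu'\Subset\nu''\Subset\nu\cap U$. For small $\delta$, the tubes $Z(\nu'',\delta)$ are disjoint subsets of $U$. It is therefore enough to show
$$\liminf_{\delta\to0}\liminf_{\varepsilon\to0}E^\varepsilon(u^\varepsilon;Z(\nu'',\delta))\ge F(p;\nu'). \tag{4.2}$$
For $d=0$, this is weak lower semicontinuity.

Let $d\ge1$ and put $u_h=\varrho_h*u^\varepsilon$ for small $h$. The coefficients in the tube do not depend on $y$, so Jensen's inequality gives $E^\varepsilon(u_h;Z(\nu',\delta))\le E^\varepsilon(u^\varepsilon;Z(\nu'',\delta))$. For every $P$ at $\nu$, except the conductive ones with $m=0$, we have
$$\limsup_{\varepsilon\to0}\ \kappa_P^\varepsilon\int_{\nu'\times P_\nu^{\varepsilon,\delta}}|\nabla_yu_h|^2\le C_h\delta .$$
For passive chambers, and for conductive ones with $m\ge1$, this follows from $|\nabla_yu_h|\le C_h$ and (2.3). For equipotential chambers, it follows from $\nabla_yu_h=\nabla\varrho_h*(u^\varepsilon-p_P)$ and strict convergence.

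Let $\bar u_h(y)=M^{\varepsilon,\delta}u_h(y,\cdot)$. For almost every $y$, the function $u_h(y,\cdot)$ is admissible, so $e^{\varepsilon,\delta}(u_h(y,\cdot))\ge Q_\lambda^{\varepsilon,\delta}(\bar u_h(y))$. With (2.4), (2.5), and Jensen's inequality, we obtain
$$\begin{aligned}E^\varepsilon(u^\varepsilon;Z(\nu'',\delta))\ge{}&\sum_{\substack{P\text{ conductive}\\ m=0}}T_P^\varepsilon|D_P|\int_{\nu'}\mathbf A_P^\parallel\nabla\bar u_{h,P}\cdot\nabla\bar u_{h,P}\\&+(1-\eta)\int_{\nu'}Q_\lambda^{\varepsilon,\delta}(\bar u_h)-C_{\eta,h}\,\delta-o(1).\end{aligned}$$

As $\varepsilon\to0$, the function $\bar u_h$ converges in $H^1(\nu')$ to $\varrho_h*\bar z^\delta$. Here $\bar z^\delta_P=z_{\nu,P}$ if $m=0$ or $P$ is equipotential. For the other terminals, $\bar z^\delta_P(y)$ is the mean of $p_P$ over a segment of length $O(\delta)$ starting at $y$. Thus $\bar z^\delta\to z_\nu$ in $L^2(\nu'')$ as $\delta\to0$. Letting $\varepsilon\to0$, $\delta\to0$, $h\to0$, $\lambda\to\infty$, and $\eta\to0$, in this order, proves (4.2).

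**Step 2: Upper bound.** Let $p\in\Phi^0$ with $|p|\le M$. Let $\Sigma_k$ be the union of the faces of dimension at most $k$, with $\Sigma_{-1}=\emptyset$, and put $F_k=F(p;\overline\Omega\setminus\Sigma_{k-1})$. We prove the following claim by downward induction on $k$.

**(C$_k$)** For every compact $X\subset\overline\Omega\setminus\Sigma_{k-1}$, there are $u^\varepsilon\in\Phi$ with $|u^\varepsilon|\le M$, $\ \Delta^\varepsilon(u^\varepsilon,p;X)\to0$, and $\limsup E^\varepsilon(u^\varepsilon;X)\le F_k$.

Together with Step 1, (C$_0$) for $X=\overline\Omega$ gives (ii). For $k=n$, multiply $p_b$ by a cut-off function that equals one near $X$ and is supported in the union of the $n$-dimensional faces.

Let $k<n$ and assume (C$_{k+1}$). Truncation at $\pm M$ increases neither $E^\varepsilon$ nor $\Delta^\varepsilon$. By a diagonal argument, it therefore suffices to achieve the last two properties up to an arbitrarily small error. Fix $\eta\in(0,1)$ and $L\ge2$. We write $o_\delta$ for quantities that tend to zero as $\delta\to0$ with $\eta$ and $L$ fixed.

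*Construction.* For each face $\nu$ of dimension $k$, the set $X\cap\nu$ is compact. Choose $\nu'\Subset\nu$ and $\psi\in C_c^\infty(\nu';[0,1])$ with $\psi=1$ near $X\cap\nu$. For small $\delta$, the tubes $Z(\nu',\delta)$ are disjoint, and $\psi(y)=1$ near $X\cap\overline{Z(\nu',\delta)}$. Define
$$\chi=\psi(y)\,\min\Big\{1,\frac{\log(\delta/|\xi|)}{\log L}\Big\}\quad\text{in the tubes},\qquad\chi=0\quad\text{elsewhere}.$$

The compact set $X'=X\setminus\bigcup_\nu Z(\nu',\delta/L)$ does not meet $\Sigma_k$. Let $\tilde u^\varepsilon$ be given by (C$_{k+1}$) for $X'$.

Since $F(p)<\infty$, the function $z^\delta=\varrho_\delta*z_\nu$ and its derivatives take values in $V_\nu$. From $z_\nu\in H^{1/2}_{\rm loc}$ we get
$$\delta^{-1}\|z^\delta-z_\nu\|^2_{L^2(\nu')}+\delta\,\|\nabla z^\delta\|^2_{L^2(\nu')}=o_\delta. \tag{4.3}$$
Indeed, after localization, both terms are integrals of $|\hat z_\nu(\vartheta)|^2$ against multipliers that are bounded by $C|\vartheta|$ and tend to zero pointwise.

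With the profiles of Lemma 3.5 and $\delta\le\delta_0$, we set
$$w^\varepsilon(y,\xi)=v^\varepsilon_{z^\delta(y)}(\xi),\qquad u^\varepsilon=\chi w^\varepsilon+(1-\chi)\tilde u^\varepsilon\in\Phi .$$
These functions are bounded by $CM$. By convexity,
$$\begin{aligned}E^\varepsilon(u^\varepsilon;X)\le{}&(1+\eta)\Big[E^\varepsilon(\tilde u^\varepsilon;X')+\sum_\nu E^\varepsilon(w^\varepsilon;Z(\nu',\delta))\Big]+C_\eta\sum_PI_P^\varepsilon,\\ I_P^\varepsilon:={}&\kappa_P^\varepsilon\int_{P^\varepsilon\cap X}|\nabla\chi|^2\,|w^\varepsilon-\tilde u^\varepsilon|^2 .\end{aligned} \tag{4.4}$$

*Energy in the tubes.* By Lemma 3.5 and Jensen's inequality, the $\xi$-derivatives of $w^\varepsilon$ contribute at most
$$\int_{\nu'}\big(Q_\nu(z^\delta)+\eta|z^\delta|^2\big)\le\int_\nu Q_\nu(z_\nu)+C\eta .$$
By linearity, $\partial_{y_i}w^\varepsilon=v^\varepsilon_{\partial_iz^\delta(y)}$. In the limit $\varepsilon\to0$, the $y$-derivatives therefore contribute as follows.

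- In a passive chamber they contribute nothing, by property 1 of Lemma 3.5 and (2.3).
- In an equipotential chamber they contribute nothing, by property 2 and $\partial_iz^\delta_P=0$.
- In a conductive chamber with $m\ge1$, they contribute at most $C\delta\|\nabla z^\delta\|^2_{L^2(\nu')}=o_\delta$, by (2.3) and (4.3).
- In a conductive chamber with $m=0$, property 2 gives $\int_{\nu'}\mathbf T_P\nabla z^\delta_P\cdot\nabla z^\delta_P\le\int_\nu\mathbf T_P\nabla p_P\cdot\nabla p_P$.

With (2.4) and (2.5), we conclude that
$$\limsup_{\varepsilon\to0}E^\varepsilon(w^\varepsilon;Z(\nu',\delta))\le(1+\eta)F(p;\nu)+C\eta+o_\delta .$$

*Gluing error.* On $X$, the gradient of $\chi$ vanishes unless $\delta/L\le|\xi|\le\delta$, and there $|\nabla\chi|\le C/(|\xi|\log L)$. For small $\varepsilon$, chambers with $m=0$ do not meet this region. For passive chambers, $I_P^\varepsilon\to0$ by boundedness. For equipotential chambers, $I_P^\varepsilon\to0$ because $w^\varepsilon$ and $\tilde u^\varepsilon$ both tend to $p_P$ in the norm weighted by $\kappa_P^\varepsilon$.

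For conductive chambers with $m\ge2$, summing (2.3) over dyadic shells gives $\limsup I_P^\varepsilon\le C/\log L$.

For conductive chambers with $m=1$, let $p_P(y,s)$ denote the value of $p_P$ at the point of $\sigma(P)$ with tangential coordinate $y$ and $|\xi|=s$. Property 2, (C$_{k+1}$), and (4.3) yield
$$\begin{aligned}\limsup_{\varepsilon\to0}I_P^\varepsilon&\le\frac{CL^2}{\delta^2}\int_{\nu'}\int_0^\delta|z^\delta_P(y)-p_P(y,s)|^2\,ds\,dy\\&\le CL^2\Big(\delta^{-1}\|z^\delta-z_\nu\|^2_{L^2(\nu')}+\int_{\nu'}\int_0^\delta|\partial_sp_P|^2\,ds\,dy\Big)=o_\delta .\end{aligned}$$

Inserting these bounds into (4.4), we find
$$\limsup_{\varepsilon\to0}E^\varepsilon(u^\varepsilon;X)\le(1+\eta)^2F_k+C\eta+\frac{C_\eta}{\log L}+o_\delta .$$

*Distance to $p$.* It remains to estimate $\Delta^\varepsilon(w^\varepsilon,p;Z(\nu',\delta))$ as $\varepsilon\to0$. Equipotential chambers contribute nothing. Conductive chambers contribute at most $C\|z^\delta-z_\nu\|^2_{L^2(\nu')}$ if $m=0$, and at most $C\delta$ if $m\ge1$. Hence $\limsup\Delta^\varepsilon(u^\varepsilon,p;X)=o_\delta$. Choosing first $\eta$, then $L$, and then $\delta$ proves (C$_k$).

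**Step 3: Continuous tensors.** Let $\{\chi_i\}$ be a finite smooth partition of unity on $\overline\Omega$, supported in small balls around points $x_i\in\overline\Omega$. Let $E_i^\varepsilon$ and $F_i$ now denote the energies with the tensors frozen at $x_i$. By Lemma 3.4, on the support of $\chi_i$ they agree with $E^\varepsilon$ and $F$ up to a factor $1+\eta$, if the balls are small enough. Applying Step 1 with the weights $\chi\chi_i$ and summing over $i$ proves (i).

For (ii), let $u_i^\varepsilon$ be the sequence from Step 2 for $E_i^\varepsilon$. Subtracting the lower bound with weight $1-\chi_i$ from the upper bound gives
$$\limsup_{\varepsilon\to0}\int\chi_i\,dE_i^\varepsilon(u_i^\varepsilon;\cdot)\le\int\chi_i\,dF_i(p;\cdot).$$
The function $u^\varepsilon=\sum_i\chi_iu_i^\varepsilon$ converges strictly to $p$, and
$$\nabla u^\varepsilon=\sum_i\chi_i\nabla u_i^\varepsilon+\sum_i(u_i^\varepsilon-u_1^\varepsilon)\nabla\chi_i .$$
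The energy of the second sum tends to zero by (2.2). Convexity gives $\limsup E^\varepsilon(u^\varepsilon)\le(1+\eta)^2F(p)$. A diagonal argument finishes the proof. ∎

### 4.3 Convergence of the Solutions

We need the following assumption.

**(A)** If $p\in\Phi^0$ and $F(p)+\int_\Omega c\,p_b^2=0$, then $p_b=0$.

It always holds if $c>0$. For $c=0$, it says that no part of the bulk is cut off from $\Gamma_D$ in the limit.

**Theorem 4.2.** Consider a regular sequence and assume (A). Then (2.1) has a unique solution $p^\varepsilon$ for small $\varepsilon$. Problem (4.1) has a solution $p$, and $p_b$ and $F(p;\cdot)$ are uniquely determined. Moreover:

(i) $\mathbf 1_{\Omega_b^\varepsilon}p^\varepsilon\to p_b$ in $L^2(\Omega)$, and $p^\varepsilon\to p_b$ in $H^1_{\rm loc}(\sigma)$ for every $n$-dimensional face $\sigma$.

(ii) The dissipation $\mathbf K^\varepsilon\nabla p^\varepsilon\cdot\nabla p^\varepsilon\,dx$ converges weakly to the measure $F(p;\cdot)$ on $\overline\Omega$.

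(iii) If $p$ is unique, then $p^\varepsilon\to p_P$ on every active chamber.

Uniqueness of $p$ fails only through constants on thin chambers that are disconnected from the rest of the model.

*Proof.* **Compactness.** Let $u^\varepsilon\in\Phi$ have bounded energy and bounded norm in $L^2(\Omega_b^\varepsilon)$. Pass to a subsequence along which, on each active chamber, the mean of $u^\varepsilon$ either converges or diverges in modulus. Choose $M_\varepsilon\to\infty$ such that the divergent means exceed $4M_\varepsilon$ in modulus.

Let $\phi_\varepsilon$ be the odd function with $\phi_\varepsilon(t)=\min\{t,(2M_\varepsilon-t)_+\}$ for $t\ge0$. By (3.1), $\phi_\varepsilon(u^\varepsilon)$ tends to zero on chambers with divergent mean, and $\phi_\varepsilon(u^\varepsilon)-u^\varepsilon$ tends to zero on the other active chambers. The energy density of $\phi_\varepsilon(u^\varepsilon)$ is at most that of $u^\varepsilon$.

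Lemma 3.2 and Theorem 4.1(i) thus give a further subsequence and some $p\in\Phi^0$ with two properties. The lower bound of Theorem 4.1(i) holds for $u^\varepsilon$ and $p$. Also, $u^\varepsilon\to p_P$ on all active chambers with bounded mean, which include the bulk chambers.

**Coercivity.** For small $\varepsilon$ and all $u\in\Phi$,
$$\|u\|^2_{L^2(\Omega_b^\varepsilon)}\le C\Big(E^\varepsilon(u)+\int_{\Omega_b^\varepsilon}cu^2\Big).$$
Otherwise, compactness would produce some $p$ with $\|p_b\|_{L^2}=1$ that violates (A). Hence (2.1) has a unique solution, with bounded energy and bounded bulk norm.

**Identification of the limit.** The solution $p^\varepsilon$ minimizes
$$G^\varepsilon(u)=E^\varepsilon(u)+\int_{\Omega_b^\varepsilon}(cu^2-2qu).$$
Define $G$ on $\Phi^0$ in the same way, and let $p$ be a limit of $p^\varepsilon$ given by compactness. By Theorem 4.1, $G(p)\le G(\varphi)$ for all bounded $\varphi\in\Phi^0$. By Proposition 3.6, truncation does not increase $F$, so the inequality extends to all $\varphi\in\Phi^0$. Thus $p$ solves (4.1).

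The difference $\varphi$ of two solutions satisfies $F(\varphi)+\int c\varphi_b^2=0$. With (A), this shows that $p_b$ and $F(p;\cdot)$ are unique. The $L^2$-convergence in (i) follows for the whole sequence.

**Strong convergence.** Testing (2.1) and (4.1) with their solutions gives $E^\varepsilon(p^\varepsilon)\to F(p)$. For continuous $0\le\chi\le1$, the lower bounds with weights $\chi$ and $1-\chi$ then yield (ii). Inside an $n$-dimensional face, (ii) upgrades weak to strong convergence in $H^1_{\rm loc}$.

For (iii), suppose that the mean of $p^\varepsilon$ on some active chamber is unbounded. Divide $p^\varepsilon$ by the largest modulus of these means. Compactness then gives a non-zero $\varphi\in\Phi^0$ with $F(\varphi)=0$ and $\varphi_b=0$, contradicting uniqueness. So all means are bounded, and (iii) follows from compactness. ∎

## 5. Explicit Junction Laws

We now evaluate $Q_\nu$ according to the codimension of $\nu$. The following lower bound is valid in all cases.

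**Lemma 5.1.** Let $P_0,\dots,P_l$ be chambers at $\nu$ such that consecutive cross-sections share a facet. Let $P_0$ and $P_l$ be terminals with $m\le1$, and put $\Lambda=\liminf_\varepsilon\varepsilon^{d-2}\min_i\kappa_{P_i}^\varepsilon$. Then
$$Q_\nu(z)\ge c_0\Lambda\,(z_{P_0}-z_{P_l})^2 .$$
If instead the cross-section of $P_l$ has a facet on the Dirichlet boundary, the same holds with $z_{P_l}$ replaced by $0$.

*Proof.* Let $z\in V_\nu$, and choose $R\ge R_0$ such that $B_R$ meets all the facets in question. For a terminal $P$ with $m\le1$, (3.5) and Lemma 3.5 give $\limsup|M_P^{\varepsilon,R\varepsilon}v_z^\varepsilon-z_P|\le C\delta^{1/2}$ for every $\delta\le\delta_0$. Hence
$$M_P^{\varepsilon,R\varepsilon}v_z^\varepsilon\to z_P. \tag{5.1}$$
Apply Poincaré's inequality to $v_z^\varepsilon(\varepsilon\,\cdot)$ on consecutive pairs of the fixed convex sets $(P_i)_\nu\cap B_R$. Then let $\varepsilon\to0$ and $\eta\to0$. ∎

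A terminal with $m\le1$ satisfies $\varepsilon^{d-2}\kappa_P^\varepsilon=\varepsilon^{m-2}T_P^\varepsilon\to\infty$. So its pressure vanishes on $\nu$ if its cross-section has a facet on the Dirichlet boundary. If $\nu\not\subset\Gamma_D$ has only one terminal, then $Q_\nu=0$ by Proposition 3.6. This is the no-flow condition, for instance at the tip of a conductive fracture.

### 5.1 Case I: Fractures ($d=1$)

Let $\nu\subset\Omega$ have codimension one and unit normal $\mathbf N$. The chambers at $\nu$ are two bulk chambers and the layers between them. A layer has the resistance
$$R_P^\varepsilon=\frac{\varepsilon|D_P|}{\kappa_P^\varepsilon\,\mathbf A_P(x)\mathbf N\cdot\mathbf N}.$$

**Proposition 5.2.** For consecutive terminals $P,P'$, suppose that the total resistance of the layers between them tends to $R_{PP'}\in[0,\infty]$. Then
$$Q_\nu(z)=\sum_{P,P'\text{ consecutive}}\frac{(z_P-z_{P'})^2}{R_{PP'}} .$$

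*Proof.* The cross-section is an interval. For the upper bound, take $v=z_P$ on each terminal and let the flux be constant in between. For the lower bound, note that $v$ oscillates by at most $C\delta^{1/2}e^{\varepsilon,\delta}(v)^{1/2}$ on each terminal, and apply the Cauchy–Schwarz inequality between consecutive terminals. ∎

For one layer with $\kappa_P^\varepsilon=\varepsilon^\alpha$, this reproduces the five regimes of [12]: constant pressure for $\alpha<-1$, tangential Darcy flow for $\alpha=-1$, continuity for $|\alpha|<1$, a Robin law for $\alpha=1$, and no flow for $\alpha>1$.

### 5.2 Case II: Intersections ($d=2$)

A *slab* is a set $\{-\varepsilon a^-<\ell<\varepsilon a^+\}$ with $a^\pm>0$ and mid-plane $\{\ell=0\}$. Let $\nu\subset\Omega$ have codimension two. Suppose that the hyperplanes with $j\in J_\nu$ bound two or more slabs with different mid-planes.

The cross-section then consists of bulk sectors, half-strips, and bounded chambers. We call the half-strips *branches* and the union of the bounded chambers the *core*. We assume that the core chambers have a common conductivity $\kappa_c^\varepsilon\to\kappa_c\in[0,\infty]$, and that $\kappa_P^\varepsilon/\varepsilon$ converges in $[0,\infty]$ for every branch.

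A branch is a *conduit* if it is active, and a *barrier* if $\kappa_P^\varepsilon/\varepsilon$ is bounded. For $\kappa_P^\varepsilon=\varepsilon^\alpha$, this means $\alpha\le-1$ and $\alpha\ge1$, respectively. The terminals are the conduits and, if they are active, the core chambers. Two conduits are *linked* if one of the two arcs that join them around $\nu$ crosses no barrier.

**Theorem 5.3.**

(i) If $z_P\ne z_{P'}$ for two linked conduits, then $Q_\nu(z)=\infty$, whatever the value of $\kappa_c$.

(ii) For all other $z$, with $\operatorname{osc}z=\max z-\min z$,
$$c_0\,\kappa_c\,(\operatorname{osc}z)^2\le Q_\nu(z)\le C\,\kappa_c\,(\operatorname{osc}z)^2 .$$

(iii) Let exactly two slabs meet, one with two conduits and the other with two barriers, and let $0<\kappa_c<\infty$. Then
$$Q_\nu(z)=\kappa_c\operatorname{cap}(D)\,(z_1-z_2)^2 .$$
Here $D$ is the cross-section of the core, a parallelogram with tensor $\mathbf A_c$. The capacity $\operatorname{cap}(D)$ is the minimum of $\int_D\mathbf A_c\nabla\psi\cdot\nabla\psi$ over all $\psi\in H^1(D)$ that equal $0$ and $1$ on the two sides facing the conduits.

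*Proof.* (i) Let $z\in V_\nu$, let $v=v_z^\varepsilon$, and fix $0<\delta'<\delta_0$. For $s\in(\delta',\delta_0)$, let $\gamma_s$ be an arc of radius $s$ that crosses $P$ and $P'$ and no barrier. Every branch it crosses has $\varepsilon/\kappa^\varepsilon\to0$. Hence $\int_{\gamma_s}1/\kappa^\varepsilon\le Cs$ for small $\varepsilon$, and
$$\Big(\operatorname*{osc}_{\gamma_s}v\Big)^2\le Cs\int_{\gamma_s}\kappa^\varepsilon|\nabla v|^2 .$$
By Lemma 3.5, the means of $v$ over the parts of $\gamma_s$ in $P$ and $P'$ tend to $z_P$ and $z_{P'}$ in $L^2(\delta',\delta_0)$. Dividing by $s$ and integrating gives
$$(z_P-z_{P'})^2\log(\delta_0/\delta')\le C\big(Q_\nu(z)+\eta|z|^2\big).$$
Since $\delta'$ is arbitrary, $z_P=z_{P'}$.

(ii) By Lemma A.2, any two terminals are joined by a chain through the core. The lower bound therefore follows from Lemma 5.1.

For the upper bound, we may assume $\kappa_c<\infty$, so that the core is passive. The barriers divide the other unbounded chambers into groups, and $z$ is constant on the conduits of each group. Assign this value to the whole group. To a group without conduits, assign any entry of $z$.

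Different groups have positive distance by Lemma A.2. So the resulting function extends to a function $\psi$ on $N_\nu$ with Lipschitz constant at most $C\operatorname{osc}z$. The function $v=\psi(\cdot/\varepsilon)$ satisfies $M^{\varepsilon,\delta}v=z$ and
$$e^{\varepsilon,\delta}(v)\le C(\operatorname{osc}z)^2\Big(\kappa_c^\varepsilon+\delta\sum_{P\text{ barrier}}\kappa_P^\varepsilon/\varepsilon\Big).$$
Let $\varepsilon\to0$ and then $\delta\to0$.

(iii) For the upper bound, use the same construction, but prescribe $\psi$ on $D$ as a Lipschitz function that has the values $z_1,z_2$ on the two sides and almost minimal energy.

For the lower bound, consider $v_z^\varepsilon(\varepsilon\,\cdot)$. On bounded parts of the conduits, it tends to $z_1$ and $z_2$ in $H^1$, by (5.1) and $\kappa_P^\varepsilon\to\infty$. On $D$, it is bounded in $H^1$. Every weak limit on $D$ thus has the required traces, and lower semicontinuity concludes the proof. ∎

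For an orthogonal crossing with $\mathbf A_c=\mathbf I$, the capacity is the aperture of the conduit divided by that of the barrier. Suppose that a fracture with conductivity $\varepsilon^{-1}$ crosses one with conductivity $\varepsilon$. Assigning the arithmetic, geometric, or harmonic mean of these values to the intersection then gives three different limits: a common pressure, a resistor, or no exchange.

### 5.3 Case III: Intersection Points ($n=d=3$)

Let $\nu$ be a point. If no adjacent line carries an active chamber and no adjacent fracture carries an equipotential one, then all terminals of $\nu$ collapse onto $\nu$ itself. Their pressures appear nowhere else in the model. The point therefore has no effect on the flow, whatever its conductivity.

Conductive lines that are joined through chambers with $\varepsilon\kappa^\varepsilon\to\infty$ have a common pressure by Lemma 5.1. If an interior point has no other terminals, this is Kirchhoff's law. The next example shows that a point can also couple a line directly to a plane, by a law like Peaceman's well index [17].

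**Example 5.4.** Take the three slabs $|x_i|<\varepsilon$ and $\mathbf A_P=\mathbf I$. Let $\kappa^\varepsilon=\varepsilon^{-2}$ in the pipe $\{|x_1|,|x_2|<\varepsilon\}$. Let $\kappa^\varepsilon=\tau\varepsilon^{-1}|\log\varepsilon|$, with $\tau>0$, in the rest of the slab $|x_3|<\varepsilon$, and let $\kappa^\varepsilon=1$ elsewhere.

The terminals at the origin are the two halves of the pipe and the four quadrants of the fracture. The form is finite exactly if the halves have a common value $z_p$ and the quadrants have a common value $z_f$. In that case,
$$Q_\nu(z)=4\pi\tau\,(z_p-z_f)^2 .$$

To see this, put $s=|(x_1,x_2)|$. The competitor $z_f+(z_p-z_f)\min\{1,\log s/\log2\varepsilon\}$ gives the upper bound.

Conversely, let $z\in V_\nu$. Since $\varepsilon\kappa^\varepsilon\to\infty$ in the pipe and in the fracture, Poincaré's inequality shows that $v_z^\varepsilon$ is asymptotically constant on two sets. One is the part of the fracture with $\delta_0/4<s<\delta_0/2$. The other is the part of pipe and fracture inside $B_{R\varepsilon}$, for any fixed $R$. By Lemma 3.5 and (5.1), the quadrants and the halves therefore have common values, and these are the two constants. The Cauchy–Schwarz inequality in the radial direction of the fracture gives the lower bound.

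### 5.4 Power Laws and Speed of Convergence

**Corollary 5.5.** Let $n\in\{2,3\}$, and let the hyperplanes with $j\notin J_0$ bound slabs. Suppose that the mid-planes and the boundary planes are pairwise different, and that no three of them contain a face of codimension two. Let $\kappa_P^\varepsilon=\varepsilon^{\alpha_P}$. For $n=2$, the exponents of the thin chambers are arbitrary. For $n=3$, assume $\alpha_P\ge-1$ if $k_P=2$, and $\alpha_P>-2$ if $k_P=1$.

Then the limit model is given explicitly by Proposition 5.2, Theorem 5.3, and the boundary conditions following Lemma 5.1. Under (A), statement (i) of Theorem 4.2 holds for the whole family $\varepsilon\to0$.

*Proof.* At a crossing of two slabs, two conduits that are not linked must be in the configuration of Theorem 5.3(iii). In all other situations, and for $\kappa_c\in\{0,\infty\}$, parts (i) and (ii) determine $Q_\nu$. A boundary face of codimension at most two has at most one terminal. Points in three dimensions have no effect by Section 5.3. Hence all regular subsequences lead to the same bulk pressure. ∎

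No algebraic error bound is possible, even for power laws.

**Proposition 5.6.** Let $\Omega=(-1,1)^2$ and $\Gamma_D=\{|x_1|=1\}$, with slabs $|x_1|<\varepsilon$ and $|x_2|<\varepsilon$. Let $\mathbf A_P=\mathbf I$, $c=0$, and $q=\sin\pi x_1$. Let $\kappa^\varepsilon=\varepsilon^{-1}$ in the two horizontal branches and $\kappa^\varepsilon=1$ elsewhere. Then, for small $\varepsilon$,
$$\|\mathbf 1_{\Omega_b^\varepsilon}p^\varepsilon-p_b\|_{L^2(\Omega)}\ge\frac{c_0}{|\log\varepsilon|}.$$

*Proof.* The two conduits are linked. The limit model thus has a continuous pressure and one uninterrupted fracture of transmissivity $2$. Its solution is $p_b=g(|x_2|)\sin\pi x_1$, where
$$-g''+\pi^2g=1,\qquad g'(0)=\pi^2g(0),\qquad g'(1)=0 .$$
Solving this equation shows that $g(0)>0$. Put
$$u^\varepsilon=g\big((|x_2|-\varepsilon)_+\big)\sin\pi x_1,\qquad w^\varepsilon=\frac{(1-x_1^2)\,x_1}{\max\{|x_1|,|x_2|,\varepsilon\}} .$$
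Then $G^\varepsilon(u^\varepsilon)=-\int_\Omega qp_b+O(\varepsilon)$ and $E^\varepsilon(w^\varepsilon)\le C|\log\varepsilon|$.

The functions $w^\varepsilon$ converge in $W^{1,1}(\Omega)$ and equal $\pm(1-x_1^2)$ on the conduits. After integration by parts, only the terms at the inner ends of the conduits remain in the limit:
$$\int_{\Omega_b^\varepsilon}qw^\varepsilon-\int_\Omega\mathbf K^\varepsilon\nabla u^\varepsilon\cdot\nabla w^\varepsilon\to4\pi g(0)\ne0 .$$
Minimizing $G^\varepsilon(u^\varepsilon+tw^\varepsilon)$ over $t\in\mathbb R$ gives
$$-\int_{\Omega_b^\varepsilon}qp^\varepsilon=\min G^\varepsilon\le-\int_\Omega qp_b-\frac{c_0}{|\log\varepsilon|}+C\varepsilon .$$
The claim follows from the Cauchy–Schwarz inequality. ∎

## Appendix A. Geometric Background

**Lemma A.1.** The geometric statements of Sections 2.1 and 2.4 hold. Moreover, under the map $(y,\zeta)\mapsto y+\varepsilon\zeta$, with $y$ in the affine hull of $\sigma(P)$ and $\zeta\in N_{\sigma(P)}$, the preimage of $P^\varepsilon$ converges in measure to $\sigma(P)\times D_P$. In particular, $|P^\varepsilon|\simeq\varepsilon^{n-k_P}$.

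*Proof.* For a fixed sign vector, the pairs $(x,\varepsilon)$ with $x\in P^\varepsilon$ form a convex set. So the $\varepsilon$ with $P^\varepsilon\ne\emptyset$ form an interval, and the list of chambers is constant for small $\varepsilon$. By compactness, the polytope $\{s_j\ell_j\ge0\text{ for all }j\}$ is non-empty. Each $\ell_j$ has a constant sign on its relative interior, which is therefore a face.

In a thin tube around $\nu'\Subset\nu$, the functions $\ell_j-\varepsilon a_j$ with $j\notin J_\nu$ keep their sign. Those with $j\in J_\nu$ equal $\mathbf n_j\cdot\xi-\varepsilon a_j$. This gives the product structure.

The closure of $P_\nu$ is the sum of a polytope and the cone $\{\xi:s_j\mathbf n_j\cdot\xi\ge0,\ j\in J_\nu\}$. This cone is the normal cross-section of the tangent cone of $\overline{\sigma(P)}$ at $\nu$, so it has dimension $m$. Hence $P_\nu$ is bounded if $m=0$, and $|P_\nu\cap B_R|\simeq R^m$ for large $R$. Scaling gives (2.3).

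Finally, the preimage of $P^\varepsilon$ is uniformly bounded. It is described by $\zeta\in D_P$ and by the inequalities $s_j(\ell_j(y)+\varepsilon\mathbf n_j\cdot\zeta-\varepsilon a_j)>0$ for $j\notin J_{\sigma(P)}$. Its indicator function thus converges almost everywhere to that of $\sigma(P)\times D_P$. ∎

**Lemma A.2.** In the setting of Section 5.2, the core chambers are connected through common sides, and every branch shares a side with one of them. Two unbounded chambers that are not barriers have positive distance if barriers separate them on both sides.

*Proof.* The cross-sections of the slabs are strips, and their intersection is a core chamber. Along a ray that starts in this chamber, one leaves strips but never enters one. The recession cone of the current chamber can therefore only grow. Consequently, a generic segment from any core chamber to the central one stays in the core. A generic segment from a branch to the central chamber stays in the strip of that branch and passes directly from the branch into the core.

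Suppose that the recession cones of two unbounded chambers do not lie in a common closed sector between consecutive mid-lines. Then some mid-line strictly separates their relative interiors. The two chambers lie on opposite sides of the corresponding strip and have positive distance. If the cones do lie in a common closed sector, no barrier lies between the two chambers on that side. ∎
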